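\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hk{\mathcal{K}}
\def\hm{\mathcal{M}}
\def\E{\mathbb{E}}

\begin{document}
\title{\bf\Large Hypergraphs with Fixed Matching and Clique Number\\ in the Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(n,q,k,s)$ be the largest size of a $k$-graph on $n$ vertices that contains a clique on $q$ vertices and has no $s+1$ pairwise disjoint edges. Frankl, Liu and Wang found this number for $n\geq 8k^2s$ and conjectured its value for all $n$. We determine it for all $q$ and all $n\geq\min\{2k,500\}ks$. New extremal families appear, and the conjecture turns out to be false for every $k\geq3$ and $s\geq2$. For $k\geq1000$ we show that $8k^2s$ in their theorem can be replaced by $k^2(s-1)+2k$, and by no smaller integer.
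\end{abstract}

\section{Introduction}

For integers $n>k\geq2$, a $k$-graph on $[n]=\{1,\ldots,n\}$ is a family $\hf\subset\binom{[n]}{k}$ of $k$-element sets, called edges. A matching is a collection of pairwise disjoint sets, and $\nu(\hf)$ denotes the largest size of a matching in $\hf$. The background of this paper is a conjecture of Erd\H{o}s.

\begin{conj}[Erd\H{o}s Matching Conjecture \cite{E65}]
If $n\geq(s+1)k$, then every $k$-graph $\hf$ on $[n]$ with $\nu(\hf)\leq s$ has
\[
|\hf|\leq\max\left\{\binom nk-\binom{n-s}{k},\binom{sk+k-1}{k}\right\}.
\]
\end{conj}

This is known for $k=2$ \cite{EG} and $k=3$ \cite{F17}. For general $k$ it was proved for $n>2k^3s$ in \cite{BDE}, for $n>3k^2s$ in \cite{HLS}, and in the linear range $n\geq(2s+1)k-s$ by Frankl \cite{F13}. For large $s$ the range was extended in \cite{FK22,CLZ}, and a recent preprint of Chi, Sun and Wang \cite{CSW} covers all $n$ when $s\geq s_0(k)$.

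The clique number $\omega(\hf)$ is the largest size of a set all of whose $k$-subsets are edges. The family of all $k$-sets meeting $[s]$ has clique number only $s+k-1$, so asking for a larger clique leads to a different problem.

\begin{prob}[\cite{FLW}]
For $n\geq(s+1)k$ and $s+k-1\leq q\leq sk+k-1$, find
\[
m(n,q,k,s)=\max\left\{|\hf|\colon\hf\subset\binom{[n]}k,\ \nu(\hf)\leq s,\ \omega(\hf)\geq q\right\}.
\]
\end{prob}

We always take $q$ in this range, and we define integers $D,p,d$ by
\[
D=(s+1)k-1-q=p(k-1)+d,\qquad 0\leq d\leq k-2.
\]
Thus $0\leq D\leq s(k-1)$. In this notation the construction of Frankl, Liu and Wang \cite{FLW} is
\[
\ha(n,q,k,s)=\binom{[q]}k\cup\left\{A\in\binom{[n]}k\colon A\cap[p]\neq\emptyset,\ \text{or }p+1\in A\text{ and }|A\setminus[q]|\leq d\right\}.
\]
The case $s=1$ was raised by Li, Chen, Huang and Lih \cite{LCHL} and settled by Frankl.

\begin{thm}[\cite{F20}]\label{s1}
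If $n>2k$ and $k<q<2k$, then $m(n,q,k,1)=|\ha(n,q,k,1)|$.
\end{thm}

For general $s$, the best previous result that we know of is the following.

\begin{thm}[\cite{FLW}]\label{flw}
If $n\geq8k^2s$, then $m(n,q,k,s)=|\ha(n,q,k,s)|$.
\end{thm}

\begin{conj}[\cite{FLW}]\label{conj}
For all $n\geq(s+1)k$,
\[
m(n,q,k,s)=\max\left\{|\ha(n,q,k,s)|,\binom{sk+k-1}k\right\}.
\]
\end{conj}

The same paper verifies Conjecture \ref{conj} for $k=2$, for $q=sk+k-2$, and when both $n$ and $q$ are close to $(s+1)k$. From now on $k\geq3$ and $s\geq2$, unless we say otherwise.

To go below $n\approx k^2s$ one needs more constructions.

\begin{definition}
Let $a=(a_1,\ldots,a_q)$ be a vector of non-negative integers; trailing zeros may be omitted. Put $a(F)=\sum_{i\in F\cap[q]}a_i$, $|a|=a([q])$ and
\[
\hh(a)=\left\{F\in\binom{[n]}k\colon|F\setminus[q]|\leq a(F)\right\}.
\]
\end{definition}

Families given by vertex weights are familiar from the non-uniform matching problem, see \cite{FK17,CW}. Clearly $\binom{[q]}k\subset\hh(a)$. Any $s+1$ disjoint $k$-sets cover at least $D+1$ vertices outside $[q]$, so $\nu(\hh(a))\leq s$ whenever $|a|\leq D$. Moreover $\ha(n,q,k,s)=\hh(a^*)$, where $a^*=(k-1,\ldots,k-1,d)$ has $p$ entries equal to $k-1$.

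Suppose that $a=(a_1,\ldots,a_t)$ has entries at most $k-1$, and that any two of these $t$ entries have sum at least $k-2$. Then $\hh(a)$ contains every $k$-set with at least two elements in $[t]$, and therefore
\begin{equation}\label{size}
|\hh(a)|=\binom nk-\binom{n-t}k+\binom{q-t}k-\sum_{i=1}^t\sum_{j=a_i+1}^{k-1}g_j,\quad\text{where } g_j=\binom{q-t}{k-1-j}\binom{n-q}j.
\end{equation}

\begin{definition}
A vector $a=(a_1,\ldots,a_t)$ with $0\leq t\leq s$ is \emph{balanced} if $k-1\geq a_1\geq\cdots\geq a_t\geq1$, $|a|=D$ and, when $t\geq2$, also $a_1-a_{t-1}\leq1$ and $a_{t-1}+a_t\geq k$.
\end{definition}

A balanced vector is determined by its length and its last entry. Our main result thus expresses $m(n,q,k,s)$ as the largest of fewer than $ks$ explicit numbers \eqref{size}.

\begin{thm}\label{main-1}
For $n\geq500ks$,
\[
m(n,q,k,s)=\max\{|\hh(a)|\colon a\text{ is balanced}\}.
\]
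\end{thm}

Next we extend the range of Theorem \ref{flw} for every $k$. Set $n_0=k^2(s-1)+2k$.

\begin{thm}\label{main-2}
We have $m(n,q,k,s)=|\ha(n,q,k,s)|$ in each of the following cases:

(i) $n\geq2k^2s$;

(ii) $n\geq\max\{n_0,500ks\}$, in particular if $k\geq1000$ and $n\geq n_0$.
\end{thm}

The number $n_0$ cannot be lowered.

\begin{prop}\label{counter}
Let $q=(s-1)k+3$. Then $m(n,q,k,s)>|\ha(n,q,k,s)|$ for $(s+1)k\leq n<n_0$, and Conjecture \ref{conj} fails for $n=n_0-1$.
\end{prop}

For example, if $(n,q,k,s)=(14,6,3,2)$, then $\hh((1,1))$ has $92$ edges, whereas the conjectured maximum is $88$.

The paper \cite{FLW} also studies the maximum $m^*(n,q,k,s)$ over shifted families with $\nu=s$ and $\omega=q$. For balanced $a$ the family $\hh(a)$ is shifted and misses $[q-k+2,q+1]$, so its clique number is $q$. A family attaining $m(n,q,k,s)$ has matching number exactly $s$. Hence both theorems hold for $m^*$ as well. We have not optimized the constant $500$. The range $n<\min\{2k,500\}ks$ remains open in general, and so does the question whether $n\geq n_0$ always suffices in Theorem \ref{main-2}.

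The main step of the proof gives each of the first $2s$ vertices a private random set, and records how far outside $[q]$ an edge through that vertex can reach within its set. This produces a random vector $X$ with $|X|\leq D$, and we compare the given family with $\hh(X)$. Two ingredients are borrowed. Sorting edges by their intersection with an initial segment, and handling those that miss it by a shadow inequality, is the method of \cite{F13}. The use of independent trials in Claim \ref{c1} goes back to Bollob\'as and Thomason \cite{BT}.

\section{Matchings of bounded weight}

In this section we restate the problem in terms of weights and prove two lemmas. Here $s=1$ is allowed. We first list three known results. The shadow $\partial\hg$ of a $k$-graph $\hg$ consists of the $(k-1)$-subsets of its edges.

\begin{lem}[\cite{F87}]\label{stars}
If $\hg\subset\binom{[v]}b$, $\nu(\hg)\leq m$ and $v\geq(m+1)b$, then $|\hg|\leq m\binom{v-1}{b-1}$.
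\end{lem}

\begin{lem}[\cite{F13}]\label{shadow}
If $\hg$ is a $k$-graph with $\nu(\hg)\leq s$, then $|\hg|\leq s|\partial\hg|$.
\end{lem}

\begin{lem}[\cite{MT}]\label{product}
Let $v\geq2\max\{b,b'\}$. If every member of $\hg\subset\binom{[v]}b$ meets every member of $\hg'\subset\binom{[v]}{b'}$, then $|\hg||\hg'|\leq\binom{v-1}{b-1}\binom{v-1}{b'-1}$.
\end{lem}

Write $Q=[q]$, $R=[q+1,n]$ and $N=n-q$. The \emph{weight} of a set $F$ is $w(F)=|F\cap R|$, and the weight of a matching is the sum of the weights of its members. A $k$-graph is \emph{admissible} if all its edges meet $Q$ and all its matchings have weight at most $D$. An admissible family has matching number at most $s$, and $\hh(a)$ is admissible if $|a|\leq D$. We write $\hf(\overline Z)$ for the family of members of $\hf$ disjoint from $Z$.

The number of $k$-sets of weight $j$ through a fixed vertex of $Q$ is
\[
f_j=\binom{q-1}{k-1-j}\binom Nj,
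\]
and for $1\leq j\leq k-1$ we have
\begin{equation}\label{ratio}
\frac{f_{j-1}}{f_j}=\frac{q-k+j}{k-j}\cdot\frac j{N-j+1}.
\end{equation}
If $t\leq p$ and $t<s$, then passing from $(n,q,s)$ to $(n-t,q-t,s-t)$ preserves $N$ and $d$ and replaces $D$ by $D-t(k-1)$. Also
\begin{equation}\label{rec}
|\ha(n,q,k,s)|=\binom nk-\binom{n-t}k+|\ha(n-t,q-t,k,s-t)|.
\end{equation}

Let $\hk$ be a family of non-empty subsets of $Q$ of size at most $k$, and let $\hk_j$ consist of its members of size $k-j$. We call $\hk$ \emph{$D$-bounded} if $\sum_{S\in\hm}(k-|S|)\leq D$ for every matching $\hm\subset\hk$.

\begin{lem}\label{trace}
(i) Let $\hf$ be admissible. Suppose that $c$ is a positive integer with $cq\leq N$ and $w(F)\leq c|F\cap Q|$ for all $F\in\hf$. Then $|\hf|\leq\sum_j|\hk_j|\binom Nj$ for some $D$-bounded family $\hk$.

(ii) If $\hk$ is $D$-bounded, then $|\hk_j|\leq\lfloor D/j\rfloor\binom{q-1}{k-1-j}$ for $1\leq j\leq k-1$.
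\end{lem}

\begin{proof}
(i) Choose pairwise disjoint $c$-sets $R_x\subset R$, $x\in Q$, uniformly at random. Put $S$ into $\hk$ if some $F\in\hf$ has $F\cap Q=S$ and $F\cap R\subset\bigcup_{x\in S}R_x$. Disjoint members of $\hk$ come from disjoint edges, so $\hk$ is $D$-bounded.

If $S=F\cap Q$ for some edge $F$, then $\bigcup_{x\in S}R_x$ has at least $k-|S|$ elements, and a random $(k-|S|)$-subset of it is uniform in $\binom R{k-|S|}$. Hence at most $\Pr(S\in\hk)\binom N{k-|S|}$ edges meet $Q$ in $S$. Summing over $S$ shows that the required inequality holds in expectation.

(ii) Let $m=\lfloor D/j\rfloor$, so that $\nu(\hk_j)\leq m$. If $m\leq s$, then $(m+1)(k-j)\leq(s+1)k-(D+1)=q$ and Lemma \ref{stars} applies. If $m>s$, then $q<(s+1)k-D\leq(s+1)(k-j)\leq m(k-j)$, and even $\binom q{k-j}\leq m\binom{q-1}{k-1-j}$.
\end{proof}

\begin{lem}\label{base}
Suppose that $N\geq q$ and $(k-d)(N-k)\geq4qd$. Let $\hf\subset\binom{[n]}k$ and $Z\in\binom Qp$. If all matchings in $\hf(\overline Z)$ have weight at most $d$, then $|\hf|\leq|\ha(n,q,k,s)|$.
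\end{lem}

\begin{proof}
For $d=0$ the family $\hf$ lies in a copy of $\ha(n,q,k,s)$. Let $d\geq1$. Then $p<s$, so by \eqref{rec} we may delete $Z$ and assume $p=0$ and $D=d$. We may also assume $\binom Qk\subset\hf$. If now $s=1$, we use Theorem \ref{s1}. So let $s\geq2$, which gives $q>2k$.

The number $c=\lceil d/(k-d)\rceil$ equals $1$ or is at most $2d/(k-d)$, hence $cq\leq N$. Take $\hk$ from Lemma \ref{trace}(i) and put $x_j=|\hk_j|/\binom{q-1}{k-1-j}$. Then $x_j\leq\lfloor d/j\rfloor$ for $j\geq1$. For $1\leq j<d$ every member of $\hk_j$ meets every member of $\hk_d$, so $x_jx_d\leq1$ by Lemma \ref{product}. It follows that
\[
x_j-1\leq x_j(1-x_d)\leq(d-j+1)(1-x_d).
\]
By \eqref{ratio} and the hypothesis, $f_{j-1}\leq f_j/4$ for $j\leq d$. Since $\sum_{i\geq1}(i+1)4^{-i}=7/9$, we obtain
\[
|\hf|-|\ha(n,q,k,s)|\leq\sum_{j=1}^d(x_j-1)f_j\leq(1-x_d)f_d\left(\frac79-1\right)\leq0.\qedhere
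\]
\end{proof}

\section{Upper bounds for admissible hypergraphs}

In this section we bound the size of an admissible family, first for $n\geq2k^2s$ and then, for shifted families, for $n\geq500ks$. A family is \emph{shifted} if replacing an element of an edge by a smaller element outside that edge always gives an edge.

\begin{prop}\label{quadratic}
If $n\geq2k^2s$ and $\hf$ is admissible, then $|\hf|\leq|\ha(n,q,k,s)|$.
\end{prop}

\begin{proof}
As $kq\leq n$, Lemma \ref{trace}(i) applies with $c=k-1$. So we may assume that $\hf=\{F\in\binom{[n]}k\colon F\cap Q\in\hk\}$ with $\hk$ being $D$-bounded. Let $Z=\{x\colon\{x\}\in\hk\}$ and $t=|Z|$. Then $t\leq p$, and $\hk(\overline Z)$ is $(D-t(k-1))$-bounded.

Suppose that $t=p$. From $q\leq sk+(k-1-d)$ we get $qd\leq sk(k-1)$. Moreover $k-d\geq2$ and $N-k\geq2k^2s-(s+2)k\geq2sk(k-1)$. Thus Lemma \ref{base} gives the result.

Suppose that $p'=p-t\geq1$. In the rest of this proof $f_j$ is computed with $q-t$ in place of $q$. By Lemma \ref{trace}(ii),
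\[
|\hf(\overline Z)|\leq\binom{q-t}k+\sum_{j=1}^{k-2}\frac{p'(k-1)+k-2}jf_j\leq\binom{q-t}k+\sum_{j=1}^{k-2}f_j+p'\sum_{j=1}^{k-2}\tau_j,
\]
where $\tau_j=\frac{2k-3-j}jf_j$. On the other hand,
\[
|\ha(n-t,q-t,k,s-t)|\geq\binom{q-t}k+\sum_{j=1}^{k-2}f_j+p'f_{k-1}.
\]
By \eqref{rec} it suffices to show that $\sum_{j=1}^{k-2}\tau_j\leq f_{k-1}$. Since $p\geq1$, we have $q\leq sk$ and $N\geq(2k-1)sk$. So \eqref{ratio} gives $f_{j-1}/f_j\leq\frac j{(k-j)(2k-1)}$. For $2\leq j\leq k-2$ we have $j^2/(j-1)\leq j+2\leq k$, and hence
\[
\frac{\tau_{k-2}}{f_{k-1}}\leq\frac{(k-1)^2}{(k-2)(2k-1)},\qquad
\frac{\tau_{j-1}}{\tau_j}\leq\frac k{k-1}\cdot\frac{j^2}{j-1}\cdot\frac1{2(2k-1)}\leq\frac{k^2}{2(k-1)(2k-1)}.
\]
Both bounds decrease with $k$. Therefore $\sum_j\tau_j/f_{k-1}$ is at most $\frac45$ for $k=3$, at most $\frac9{14}(1+\frac8{21})<1$ for $k=4$, and at most $\frac{16}{27}(1-\frac{25}{72})^{-1}<1$ for $k\geq5$.
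\end{proof}

For the rest of the section let $n\geq500ks$, so that $N-3k\geq480ks$. Define
\[
T=[\min\{q,2s\}],\quad P=Q\setminus T,\quad u=\left\lfloor\frac{|P|}{6s}\right\rfloor,\quad\ell=k-1-u,\quad J=[\ell,k-1].
\]
These parameters satisfy
\begin{equation}\label{par}
q<8s(u+1),\qquad k\geq4u+2,\qquad2\ell\geq k,\qquad(s+1)\ell>D.
\end{equation}
The first inequality is immediate. The second is trivial for $u=0$, and otherwise follows from $6su\leq q-2s<\frac32sk-2s$. It implies the third. The last is equivalent to $(s+1)u<q-s$, which holds because $q>s$ and either $u=0$ or $6su\leq q-2s$.

Call a vector $a$ \emph{heavy} if $|a|\leq D$ and all its non-zero entries lie in $J$. By \eqref{par}, a heavy vector has at most $s$ non-zero entries. Let
\[
V=\max\{|\hh(a)|\colon a\text{ is heavy or }a=a^*\}.
\]
For $j\in J$ and $i\in T$, the number of $k$-sets $F$ of weight $j$ with $F\cap T=\{i\}$ is
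\[
h_j=\binom{|P|}{k-1-j}\binom Nj.
\]
This sequence is positive and log-concave on $J$, and $h_{k-1}=\binom N{k-1}$. Consequently
\[
h_j\geq\eta:=\min\left\{h_\ell,\binom{N-2k}{k-1}\right\}\quad\text{for all }j\in J.
\]

\begin{lem}\label{tail}
$\displaystyle\sum_{j=1}^{\ell-1}\frac{k-1}jf_j\leq\frac\eta{30}$.
\end{lem}

\begin{proof}
By \eqref{ratio} and \eqref{par},
\begin{equation}\label{ratio2}
\frac{f_{j-1}}{f_j}\leq\frac1{60}\cdot\frac{u+1}{k-j}\cdot\frac jk\qquad(1\leq j\leq k-1).
\end{equation}
The middle factor is at most $1$ when $j\leq\ell$. Put $\phi_j=\frac{k-1}jf_j$. For $2\leq j<\ell$ we get $\phi_{j-1}/\phi_j\leq\frac{j^2}{60(j-1)k}\leq\frac1{60}$. Since $\ell=k-1$ or $\ell\geq4$, we also have $\phi_{\ell-1}\leq\frac{(k-1)\ell}{60(\ell-1)k}f_\ell\leq f_\ell/45$. The sum in the lemma is therefore at most $\frac4{177}f_\ell$. As $\frac4{177}e^{1/3}<\frac1{30}$, it remains to prove $f_\ell\leq e^{1/3}\eta$.

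If $u=0$, then $f_\ell=h_\ell$. If $u\geq1$, then $|P|=q-2s\geq6su$ and
\[
\frac{f_\ell}{h_\ell}=\prod_{i=0}^{u-1}\left(1+\frac{2s-1}{|P|-i}\right)\leq\left(1+\frac1{3u}\right)^u\leq e^{1/3}.
\]
Next, \eqref{ratio2} gives $f_\ell\leq\frac{(u+1)^u}{60^uu!}f_{k-1}\leq(e/60)^u\binom N{k-1}$. Using $k\leq q<8s(u+1)$ we find
\[
\binom N{k-1}\Big/\binom{N-2k}{k-1}\leq\exp\left(\frac{2k^2}{N-3k}\right)\leq e^{(u+1)/30}.
\]
Hence $f_\ell\leq e^{1/30}\binom{N-2k}{k-1}$, and the lemma follows.
\end{proof}

\begin{prop}\label{linear}
If $n\geq500ks$ and $\hf$ is shifted and admissible, then $|\hf|\leq V$.
\end{prop}

\begin{proof}
We may assume that $|\hf|>|\ha(n,q,k,s)|$. Choose pairwise disjoint sets $W_i\subset P\cup R$, $i\in T$, uniformly at random subject to
\[
|W_i\cap P|=3u,\qquad|W_i\cap R|=3(k-1).
\]
For non-empty $S\subset T$, let $Y_S$ be the largest $j\in J$ for which some $F\in\hf$ satisfies
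\[
F\cap T=S,\qquad F\setminus T\subset W_{\min S},\qquad w(F)=j,
\]
and fix such an edge $F_S$. If there is no such $j$, set $Y_S=0$. Note that $F_S$ and $F_{S'}$ are disjoint whenever $S$ and $S'$ are.

Define $X_i=Y_{\{i\}}$ for $i\in T$ and $X_i=0$ for $i\in P$, and let $Z=\{i\colon X_i>0\}$. The edges $F_{\{i\}}$, $i\in Z$, form a matching of weight $|X|$. So the vector $X$ is heavy and $|Z|\leq s$.

For $i\in T$ and $j\in J$, let $\alpha_{ij}h_j$ be the number of edges $F\in\hf$ of weight $j$ with $F\cap T=\{i\}$. Put
\[
\beta_{ij}=1-\alpha_{ij},\qquad\pi_{ij}=\Pr(X_i\geq j),\qquad\Psi=\sum_{i\in T}\sum_{j\in J}(\pi_{ij}-\alpha_{ij})h_j.
\]
We shall also use three non-negative random variables:
\[
\Delta=V-|\hh(X)|,\qquad B=\sum_{i\in Z}\beta_{iX_i}h_{X_i},\qquad\Gamma=|\{F\in\hf(\overline Z)\colon1\leq w(F)<\ell\}|.
\]
Given a $k$-graph $\hg$, we split its edges with weight in $J$ into $\hg^0$, $\hg^1$ and $\hg^2$, according as they have no, one, or at least two elements in $T$. Neither $\hf$ nor $\hh(X)$ has an edge of weight $k$. Exactly $\Gamma$ edges of $\hf$ of weight less than $\ell$ lie outside $\hh(X)$. Finally $\E|\hh(X)^1|-|\hf^1|=\Psi$. Therefore
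\begin{equation}\label{split}
|\hf|\leq V-\E\Delta-\Psi+\E\Gamma+|\hf^0|+\left(|\hf^2|-\E|\hh(X)^2|\right).
\end{equation}
We show that the last three terms add up to at most $\E\Delta+\Psi$.

\begin{claim}\label{c1}
$\pi_{ij}-\alpha_{ij}\geq2\alpha_{ij}(1-\pi_{ij})\geq0$ for all $i\in T$ and $j\in J$. Moreover $\E B\leq\frac32\Psi$.
\end{claim}

\begin{proof}
Fix $i,j$ and drop the subscripts. Take three independent uniform $(k-1)$-subsets of $P\cup R$ of weight $j$. Enlarge their union at random to a set with $3u$ elements in $P$ and $3(k-1)$ in $R$. By symmetry this set is distributed as $W_i$. Hence $\pi\geq1-\beta^3$, and
\[
\pi-\alpha\geq\alpha\beta(1+\beta)\geq2\alpha\beta^3\geq2\alpha(1-\pi).
\]
Also $\pi(3-2\beta)\geq\alpha(3+\beta+\beta^2-2\beta^3)\geq3\alpha$, that is, $\pi\beta\leq\frac32(\pi-\alpha)$. Now use $\E B=\sum_{i,j}\Pr(X_i=j)\beta_{ij}h_j\leq\sum_{i,j}\pi_{ij}\beta_{ij}h_j$.
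\end{proof}

\begin{claim}\label{c2}
$|\hf^0|\leq\frac12\Psi+\E\Gamma$.
\end{claim}

\begin{proof}
If $T=Q$, then $\hf^0$ is empty. So let $|T|=2s$. Each $E\in\partial\hf^0$ has weight at least $\ell-1\geq1$, and shiftedness gives $E\cup\{i\}\in\hf$ for all $i\in T$. Since $|T\setminus Z|\geq s$, in every outcome at most $\Gamma/s$ of these sets $E$ have weight $\ell-1$.

For $j\in J$, at most $\mu_jh_j$ of them have weight $j$, where $\mu_j=\min_i\alpha_{ij}$. As $\sum_i\pi_{ij}\leq\E|Z|\leq s$, Claim \ref{c1} yields
\[
\sum_{i\in T}(\pi_{ij}-\alpha_{ij})\geq2\mu_j\sum_{i\in T}(1-\pi_{ij})\geq2s\mu_j.
\]
Thus $s|\partial\hf^0|\leq\E\Gamma+\frac12\Psi$, and Lemma \ref{shadow} finishes the proof.
\end{proof}

\begin{claim}\label{c3}
$|\hf^2|-\E|\hh(X)^2|\leq\frac12\E\Delta$.
\end{claim}

\begin{proof}
For $u=0$ both families are empty. Let $u\geq1$, so that $|T|=2s$, and put $\rho=1/(6s-1)$. For $1\leq x\leq u$ we have $\binom{|P|}{x-1}\leq\rho\binom{|P|}x$. Hence, for $S\subset T$ with $|S|\geq2$ and $j\in J$, at most $\rho^{|S|-1}h_j$ of the $k$-sets of weight $j$ meet $T$ in $S$.

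When there are such sets, a uniform one is obtained by adding to $S$ random elements of $W_{\min S}\cap P$ and $W_{\min S}\cap R$. So the proportion of them in $\hf$ is at most $\Pr(Y_S\geq j)$. All of them lie in $\hh(X)$ if $X(S)\geq j$. It follows that
\begin{equation}\label{pairs}
|\hf^2|-\E|\hh(X)^2|\leq\E\sum_{|S|\geq2}\rho^{|S|-1}G(S),\quad\text{where }G(S)=\sum_{j\in J,\ X(S)<j\leq Y_S}h_j.
\end{equation}

Fix an outcome and a matching $\hm$ of sets $S\subset T$ with $G(S)>0$. Each $S\in\hm$ has $X(S)<Y_S<2\ell$, so it contains at most one element of $Z$. Let $i(S)$ be this element, or any element of $S$ if there is none. For all $S\in\hm$, raise $X_{i(S)}$ to $Y_S$, and call the new vector $X'$. The edges $F_S$ with $S\in\hm$ and the edges $F_{\{i\}}$ with $i\in Z\setminus\bigcup\hm$ form a matching of weight $|X'|$. Thus $X'$ is heavy. The family $\hh(X')$ contains $\hh(X)$, and it has at least $G(S)$ further edges that meet $T$ in $\{i(S)\}$. Consequently $\sum_{S\in\hm}G(S)\leq\Delta$.

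Averaging over all collections of $\lfloor2s/m\rfloor$ disjoint $m$-subsets of $T$ gives
\[
\sum_{|S|=m}G(S)\leq\Delta\binom{2s}m\Big/\left\lfloor\frac{2s}m\right\rfloor.
\]
The right side is $(2s-1)\Delta$ for $m=2$, and at most $2\binom{2s-1}{m-1}\Delta$ for $3\leq m\leq2s$. Since $(2s-1)\rho\leq\frac13$, the sum over $S$ in \eqref{pairs} is at most $\left(\frac13+2(e^{1/3}-\frac43)\right)\Delta\leq\frac12\Delta$.
\end{proof}

In the next two claims the outcome is fixed, and $r=D-|X|$.

\begin{claim}\label{c4}
$r\eta/(k-1)\leq2\Delta+B$.
\end{claim}

\begin{proof}
We may assume $r>0$. There are three cases.

Case 1. $r\geq\ell$.

By \eqref{par} we have $|Z|+\lfloor r/\ell\rfloor\leq s\leq|T|$. So we can change $\lfloor r/\ell\rfloor$ zero entries of $X$ in $T$ to $\ell$, and the result is heavy. Each change adds at least $h_\ell$ edges. Hence $\Delta\geq\lfloor r/\ell\rfloor\eta\geq\frac{r\eta}{2(k-1)}$.

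Case 2. $r<\ell$, and $X_i\leq k-2$ for some $i\in Z$.

Raising $X_i$ by one gives a heavy vector, so $\Delta\geq h_{X_i+1}\geq\eta$.

Case 3. $r<\ell$, and $X_i=k-1$ for all $i\in Z$.

Here $|Z|=p$ and $r=d$. Thus $k-d>u+1$, and $(k-d)(N-k)\geq4qd$ by \eqref{par}. Since $|\hf|>|\ha(n,q,k,s)|$, Lemma \ref{base} shows that $\hf(\overline Z)$ has a matching of weight greater than $d$. A minimal such matching $\hm$ has weight less than $2k$, so it avoids a set $R'\subset R$ of size $N-2k$.

Choose disjoint $(k-1)$-sets $E_i\subset R'$, $i\in Z$, uniformly at random. The sets $E_i\cup\{i\}$ together with $\hm$ form a matching of weight greater than $D$. Hence at least one $E_i\cup\{i\}$ is not in $\hf$. Taking expectations gives
\[
B=\sum_{i\in Z}\beta_{i,k-1}h_{k-1}\geq\binom{N-2k}{k-1}\geq\eta.\qedhere
\]
\end{proof}

\begin{claim}\label{c5}
$\Gamma\leq\frac4{25}(\Delta+B)$.
\end{claim}

\begin{proof}
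Let $t=|Z|$ and $y=q-t-\sum_{i\in Z}(k-1-X_i)$. The sum here is at most $su\leq|P|/6\leq(q-t)/6$. Thus
\[
y\geq\tfrac56(q-t),\qquad y=(s+1-t)k-1-r\geq k-1-r.
\]
Fix $1\leq j<\ell$ and put $m=\lfloor y/(k-j)\rfloor$. Among the $k$-sets of weight $j$ that avoid $Z$, let $\gamma$ be the proportion belonging to $\hf$. We first prove
\begin{equation}\label{low}
\max\{m,1\}\,j\gamma\leq r+(k-1)B/\eta.
\end{equation}
If $m=0$, then $k-1-r<k-j$, so $j\leq r$ and \eqref{low} holds.

Let $m\geq1$. Choose uniformly at random pairwise disjoint subsets $E_i$ ($i\in Z$) and $G_1,\ldots,G_m$ of $[n]\setminus Z$, where $E_i$ has size $k-1$ and weight $X_i$, and each $G_x$ has size $k$ and weight $j$. There is room in $Q\setminus Z$ by the choice of $m$. There is room in $R$ because $m\leq q/(u+2)<8s$. Each of these sets is uniform among the subsets of $[n]\setminus Z$ of its size and weight.

Replacing the elements of $E_i\cap T$ by distinct random elements of $P\setminus E_i$ gives a uniform subset $E_i'$ of $P\cup R$ of the same size and weight. By shiftedness, $E_i'\cup\{i\}\in\hf$ implies $E_i\cup\{i\}\in\hf$. So the latter event has probability at least $\alpha_{iX_i}$. Those of the sets $E_i\cup\{i\}$ and $G_x$ that lie in $\hf$ have total weight at most $D$. In expectation this reads
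\[
\sum_{i\in Z}X_i\alpha_{iX_i}+mj\gamma\leq D.
\]
Hence $mj\gamma\leq r+(k-1)\sum_{i\in Z}\beta_{iX_i}$, which implies \eqref{low}.

Now $\max\{m,1\}\geq\frac y{2(k-j)}\geq\frac{5(q-t)}{12(k-j)}$. So the number of edges of weight $j$ in $\hf(\overline Z)$ is
\[
\gamma\binom{q-t}{k-j}\binom Nj\leq\gamma\,\frac{q-t}{k-j}\,f_j\leq\frac{12}5\left(\frac r{k-1}+\frac B\eta\right)\frac{k-1}jf_j.
\]
Summing over $j$ and applying Lemma \ref{tail} and Claim \ref{c4}, we get
\[
\Gamma\leq\frac2{25}\left(\frac{r\eta}{k-1}+B\right)\leq\frac4{25}(\Delta+B).\qedhere
\]
\end{proof}

Claims \ref{c1} and \ref{c5} give $2\E\Gamma\leq\frac8{25}\E\Delta+\frac{12}{25}\Psi$. Inserting Claims \ref{c2} and \ref{c3} into \eqref{split}, we conclude that
\[
|\hf|\leq V-\tfrac12\E\Delta-\tfrac12\Psi+2\E\Gamma\leq V.\qedhere
\]
\end{proof}

\section{The extremal number in the linear range}

In this section we pass from admissible families to arbitrary ones and prove Theorem \ref{main-1}. Fix $n,k,s$, and for each $q$ let $M(q)=\max\{|\hh(a)|\colon|a|\leq D\}$.

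\begin{prop}\label{general}
If $n\geq\min\{2k,500\}ks$, then $m(n,q,k,s)=M(q)$. This number equals $|\ha(n,q,k,s)|$ if $n\geq2k^2s$, and it equals $V$ if $n\geq500ks$.
\end{prop}

\begin{proof}
Given $a$, set $c(x)=1+a_x$ for $x\in Q$, $c(x)=0$ for $x\in R$, and $c(F)=\sum_{x\in F}c(x)$. Then $\hh(a)=\{F\colon c(F)\geq k\}$. So sorting $a$ in non-increasing order makes $\hh(a)$ shifted without changing its size. Propositions \ref{quadratic} and \ref{linear} now give the stated values of $M(q)$. They also show that every shifted admissible family has at most $M(q)$ edges, and that $M(q)$ is attained by a vector supported in $[s]$.

We next prove $M(q+1)\leq M(q)$ for $q\leq sk+k-2$. Let $a$ be supported in $[s]$ and attain $M(q+1)$. We keep $Q,R,N,D,c$ defined with respect to $q$, so $|a|\leq D-1$. Let $\hd$ consist of the $(k-1)$-sets $E\subset[n]\setminus\{q+1\}$ with $c(E)=k-1$, and let $\hg$ consist of the $k$-sets $F$ with $c(F)=k-1$. Then
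\[
M(q+1)=|\{F\colon c(F)\geq k\}|+|\hd|.
\]
Adding an element of $R$ to a member of $\hd$ gives a member of $\hg$, so $k|\hg|\geq(N-k)|\hd|$. Pick $x\in Q$ with probability proportional to $c(x)$. Since $c(Q)<(s+1)k$ and $N-k\geq4ks$, the expected number of members of $\hg$ containing $x$ is at least
\[
\frac{k-1}{(s+1)k}|\hg|\geq\frac{4s(k-1)}{(s+1)k}|\hd|\geq|\hd|.
\]
Raising $a_x$ by one adds all these sets to $\{F\colon c(F)\geq k\}$. Hence $M(q)\geq M(q+1)$.

Finally let $\nu(\hf)\leq s$ and $\omega(\hf)\geq q$. After relabelling, $\binom{[q]}k\subset\hf$. The standard shifting procedure (see \cite{F87}) preserves this inclusion and $|\hf|$, and it does not raise $\nu$. So we may assume that $\hf$ is shifted. Put $q'=\omega(\hf)$; then $q\leq q'<(s+1)k$ and $\binom{[q']}k\subset\hf$.

We check that $\hf$ is admissible with respect to $q'$. An edge missing $[q']$ would force $\binom{[q'+k]}k\subset\hf$. Next we argue as in \cite{FLW}. If a matching of $b\leq s$ edges had at least $(s+1)k-q'$ vertices outside $[q']$, it would leave at least $(s+1-b)k$ vertices of $[q']$ uncovered, and so it would extend to a matching of size $s+1$. Therefore $|\hf|\leq M(q')\leq M(q)$. The families $\hh(a)$ give the reverse inequality $m(n,q,k,s)\geq M(q)$.
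\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
By Proposition \ref{general} we only need a balanced vector attaining $M(q)$. The vector $a^*$ is balanced. If it does not attain $M(q)$, then some heavy vector $a=(a_1,\ldots,a_t)$ does, where $t\leq s$ and $k-1\geq a_1\geq\cdots\geq a_t\geq\ell\geq k/2$. Note that $q-t\geq k-1$. We have $|a|=D$, since otherwise setting $a_{t+1}=1$ would add the edge $[t+1,t+k-1]\cup\{n\}$.

Let $i,i'\in[t]$ be distinct with $a_i\leq k-2$. Formula \eqref{size} still applies after one unit is moved from $a_{i'}$ to $a_i$. By the maximality of $|\hh(a)|$,
\begin{equation}\label{local}
g_{a_i+1}\leq g_{a_{i'}}.
\end{equation}
Suppose that $a_1\geq a_{t-1}+2$, and let $b=a_{t-1}+1$. Then $a_t<b<a_1$, and \eqref{local} gives $g_b\leq\min\{g_{a_t},g_{a_1}\}$. This is impossible, because $g_0,\ldots,g_{k-1}$ is positive and strictly log-concave. So $a$ is balanced.
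\end{proof}

\section{The threshold for the Frankl--Liu--Wang family}

In this section we compare $\ha(n,q,k,s)$ with the other families $\hh(a)$.

\begin{proof}[Proof of Theorem \ref{main-2}]
Part (i) is contained in Proposition \ref{general}. For (ii), note first that $n_0>k^2s/2\geq500ks$ when $k\geq1000$. Suppose that $a^*$ does not attain $M(q)$, and take the heavy vector $a$ from the previous proof. Since $|a|=D$ and $a\neq a^*$, we have $t\geq2$ and $a_{t-1}\leq k-2$. For $1\leq j\leq k-1$,
\[
\frac{g_{j-1}}{g_j}=\frac{q-t-k+1+j}{k-j}\cdot\frac j{N-j+1}\leq\frac\lambda{k-j},\quad\text{where }\lambda=\frac{(q-t)(k-1)}{N-k+2}.
\]
Together with \eqref{local} this gives
\begin{equation}\label{prod}
1\leq\frac{g_{a_t}}{g_{a_{t-1}+1}}\leq\prod_{x=k-1-a_{t-1}}^{k-1-a_t}\frac\lambda x.
\end{equation}

Case 1. $q\leq(s-1)k+3$.

Then $n\geq n_0\geq k(q-1)$, so $N-k+2\geq(k-1)(q-2)$ and $\lambda\leq\frac{q-t}{q-2}\leq1$. Now \eqref{prod} forces $t=2$, $a=(k-2,k-2)$ and $g_{k-2}=g_{k-1}$. By \eqref{size}, the vector $a^*=(k-1,k-3)$ then attains $M(q)$ too, a contradiction.

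Case 2. $q=(s-1)k+3+z$ with $z\geq1$.

Here $D=2k-4-z$, and $3\ell>D$ by \eqref{par}. So $t=2$ and $a_2\leq k-3$. From $D\geq2\ell\geq k$ we get $z\leq2u-2$ and $q\leq sk$. The first inequality gives $u\geq2$, whence $k\geq10$. The second gives $u<k/6$, whence $z<k/3$. Put $y=(s-1)k+1$, so that $z<y/3$, $q-2=y+z$ and $n\geq k(y+1)$. Then
\[
\lambda\leq\frac{(k-1)(y+z)}{(k-1)y-z}\leq\frac{4(k-1)}{3k-4}<\sqrt2.
\]
The upper limit in \eqref{prod} is at least $2$. Every factor with $x\geq2$ is less than $1$, and the factors with $x=1,2$ have product $\lambda^2/2<1$. So the whole product is less than $1$, a contradiction.
\end{proof}

It remains to verify the counterexample.

\begin{proof}[Proof of Proposition \ref{counter}]
We have $D=2k-4$, $a^*=(k-1,k-3)$ and $n_0=k(q-1)$. Let $a=(k-2,k-2)$. Applying \eqref{size} with $t=2$ to both vectors gives
\[
|\hh(a)|-|\ha(n,q,k,s)|=(q-2)\binom N{k-2}-\binom N{k-1}=\frac{n_0-n}{k-1}\binom N{k-2}>0.
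\]
Now let $n=n_0-1$ and $v=(s+1)k-2$. Then $\frac{n-1}v\geq\frac{k^2+2k-2}{3k-2}\geq\frac{13}7$, and $(13/7)^{k-1}\geq2k-3$ by induction on $k\geq3$. Since $v+1=(q-1)+(2k-3)$, it follows that
\[
|\ha(n,q,k,s)|\geq\binom{q-1}k+\binom{n-1}{k-1}\geq\binom{q-1}k+(2k-3)\binom v{k-1}\geq\binom{sk+k-1}k.
\]
Thus $\hh(a)$ is larger than both families in Conjecture \ref{conj}.
\end{proof}

\end{document}
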